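\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cS{\mathcal{S}}
\def\zb{{\bar z}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\re}{Re}

\title[A Schwarzian estimate for Willmore surfaces]{A Schwarzian estimate for Willmore surfaces embedded in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:\C\to\R^3$ be a complete conformal Willmore immersion with square integrable second fundamental form. Y.~Li proved that $f(\C)$ is a plane whenever $f$ is a local $C^1$ limit of embeddings. We give an elementary proof, which uses neither the M\"uller--\v{S}ver\'ak theory of ends, nor $\epsilon$-regularity, nor the removability theorem for Willmore surfaces. It rests on an interior bound for the Hopf differential and the Schwarzian derivative, obtained by rescaling. The same bound yields Li's compactness theorem for closed embedded Willmore surfaces, with no analysis of necks.
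\end{abstract}

\maketitle

\section{Introduction}

For a smooth immersion $f:\Sigma\to\R^3$ of a connected surface with unit normal $n$, write $g=df\cdot df$ and $A=-df\cdot dn$ for the fundamental forms, $H=\operatorname{tr}_gA$ for the mean curvature, $K$ for the Gauss curvature, and $A^\circ=A-\frac12Hg$. Thus
\begin{equation}\label{basic}
\Delta_gf=Hn,\qquad \tfrac12|A^\circ|^2=\tfrac14H^2-K.
\end{equation}
The immersion is called Willmore if
\begin{equation}\label{Willmore}
\Delta_gH+|A^\circ|^2H=0,
\end{equation}
that is, if it is critical for $W(f)=\frac14\int H^2\,d\mu_g$.

The plane is the only complete, embedded, simply connected minimal surface of finite total curvature (see \cite{P-R}). Y.~Li \cite{L} extended this fact to Willmore surfaces. The purpose of this note is to prove his three theorems by one elementary argument.

\begin{thm}\label{main1}
The image of a complete Willmore embedding $f:\C\to\R^3$ with $\int|A|^2d\mu_g<\infty$ is a plane.
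\end{thm}

\begin{rem}
For entire graphs this is due to Chen and Lamm \cite{C-L}. Recent preprints remove the integral hypothesis for graphs, first under a slope bound \cite{C-L-L-W} and then in general \cite{L-S}. For embeddings it cannot be removed, because of the helicoid. Li and Yin \cite{L-Yin} derive it, for properly embedded planes, from the smallness of $|f||A|$ at infinity.
\end{rem}

The main theorem allows limits of embeddings, which need not themselves be conformal or Willmore. We write $D_r(z)\subset\C$ for an open disk, and $D_r=D_r(0)$.

\begin{thm}\label{main2}
Suppose that $f:\C\to\R^3$ is a complete conformal Willmore immersion, that $\int|A|^2d\mu_g<\infty$, and that $f$ is the limit in $C^1_{loc}(\C)$ of embeddings $\phi_k:D_{R_k}\to\R^3$ with $R_k\to\infty$. Then $f(\C)$ is a plane.
\end{thm}

The third theorem concerns closed surfaces.

\begin{thm}\label{main3}
Suppose that $\Sigma_k\subset\R^3$ are closed embedded Willmore surfaces of the same genus, that $\sup_kW(\Sigma_k)<\infty$, and that their conformal classes stay in a compact part of the moduli space. Then, for suitable M\"obius transformations $\sigma_k$, a subsequence of $\sigma_k(\Sigma_k)$ converges smoothly to a closed immersed Willmore surface in $\R^3$.
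\end{thm}

\begin{rem}
The proof of Theorems \ref{main1} and \ref{main2} in \cite{L} describes the end by the theorem of M\"uller and \v{S}ver\'ak \cite{M-S}, bounds the curvature there by $\epsilon$-regularity \cite{K-S}, and shows that the end has multiplicity one. It then inverts the surface, removes the resulting singularity by the theorem of Kuwert and Sch\"atzle \cite{K-S2}, and quotes Bryant's classification of Willmore spheres \cite{Br}. Theorem \ref{main3} needs in addition the weak compactness theorem of \cite{K-L} and a second blow-up inside a neck. Bryant's classification has been extended to branched spheres \cite{L-N,M-R,Ma}, through a finer analysis of branch points. We quote none of these results.
\end{rem}

Our approach is to estimate only M\"obius invariant quantities. Regard $S^3=\R^3\cup\{\infty\}$ as the unit sphere, with metric $4|d\xi|^2/(1+|\xi|^2)^2$. Let $\Omega$ be a disk or $\C$, with coordinate $z=x+iy$. A conformal immersion $f:\Omega\to S^3$ has a \emph{conformal Hopf differential} $\kappa$ and a \emph{Schwarzian derivative} $c$, see \cite{B-P-P} and Section \ref{sec.frame}. Where $f\ne\infty$ and $g=e^{2u}|dz|^2$, they are
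$$\kappa=e^{-u}f_{zz}\cdot n,\qquad c=2(u_{zz}-u_z^2)+Hf_{zz}\cdot n.$$
Let $\omega_f=(1+\frac14\hat H^2)\,d\hat\mu$ be the Willmore density of $f$ in $S^3$; a hat refers to the round metric. Put
$$M_f=|\kappa|+|c|^{1/2},\qquad
E(f)=\int_\Omega|\kappa|^2\,dxdy+\sup_\sigma\int_\Omega\omega_{\sigma\circ f},$$
where $\sigma$ runs over the M\"obius transformations. Both $M_f$ and $E(f)$ are M\"obius invariant. A \emph{crossing} of an immersion is a pair of points with the same image and different tangent planes. We prove three lemmas.

\begin{lem}\label{liouville}
Let $f:\C\to S^3$ be a conformal Willmore immersion without crossings. If $E(f)<\infty$ and $M_f$ is bounded, then $M_f\equiv0$.
\end{lem}

\begin{lem}\label{estimate}
Let $f:D_R\to S^3$ be a conformal Willmore immersion without crossings. If $E(f)\le\Lambda<\infty$, then $M_f(0)\le C(\Lambda)/R$.
\end{lem}

\begin{lem}\label{energy}
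Every complete conformal immersion $f:\C\to\R^3$ with $\int|A|^2d\mu_g<\infty$ has $E(f)<\infty$.
\end{lem}

Theorem \ref{main2} follows by letting $R\to\infty$ in Lemma \ref{estimate}, and Theorem \ref{main3} by applying that lemma in coordinate disks. Beyond textbook function theory and Riemannian geometry, we use only linear elliptic estimates and unique continuation. Huber's theorem serves only to choose a conformal parameter in Theorem \ref{main1}.

Several ideas are borrowed. The equations for $\kappa$ and $c$ are those of Burstall, Pedit and Pinkall \cite{B-P-P}. Step 1 of the proof of Lemma \ref{liouville} is Bryant's argument with the quartic differential \cite{Br}, which we give in full; it was applied to branched spheres in \cite{L-N} and to bubbles in \cite{M-R} and \cite[Appendix]{B-L-M}. Jensen's formula was used for minimal surfaces in \cite{B-H}, and the use of a height function at parallel planar ends is classical. The supremum in $E$ imitates the conformal area of Li and Yau \cite{L-Y}. Lemma \ref{estimate} is an analogue of the Kraus--Nehari bound for the Schwarzian of a univalent function \cite{N}, and we prove it by Zalcman's rescaling \cite{Z}. For Willmore graphs of bounded slope, rigidity is deduced from a different interior estimate in \cite{C-L-L-W}.

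\section{Willmore immersions of $\C$ without crossings}

This section contains the proofs of the three lemmas and of Theorems \ref{main1} and \ref{main2}.

We shall use repeatedly that \emph{crossings are stable}. Indeed, if $(z_1,z_2)$ is a crossing of $f$, then in a chart of the target the map $(z,w)\mapsto f(z)-f(w)$ vanishes and is a submersion at $(z_1,z_2)$. So every map sufficiently $C^1$-close to $f$ near $z_1$ and $z_2$ has a crossing too. Crossings are also preserved by diffeomorphisms of the target.

\subsection{The M\"obius frame}\label{sec.frame}
Let $\R^{4,1}$ be the space of triples $(\xi,t_1,t_2)\in\R^3\times\R\times\R$ with the quadratic form $|\xi|^2-2t_1t_2$. Its inner product $\la\,,\ra$ is extended complex bilinearly. We identify $\xi\in\R^3$ with the null ray through $(\xi,1,\frac12|\xi|^2)$, and $\infty$ with the ray through $p_\infty=(0,0,1)$. These rays form the future light cone, and the M\"obius transformations are the linear isometries preserving it.

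A conformal immersion $f:\Omega\to S^3$ has a unique lift $\psi$ to this cone with $\la d\psi,d\psi\ra=|dz|^2$. Since $\psi_{z\zb}\perp d\psi$ and $\la\psi_{z\zb},\psi\ra=-\frac12$, the vectors $\psi,\psi_x,\psi_y,\psi_{z\zb}$ span a Lorentzian hyperplane. Let $Y$ be a smooth unit normal to this hyperplane, and let $N$ be the null vector in it with $N\perp d\psi$ and $\la N,\psi\ra=-1$. Where $f\neq\infty$,
$$\psi=e^{-u}(f,1,\tfrac12|f|^2),\qquad Y=(n,0,f\cdot n)+\tfrac12H\,(f,1,\tfrac12|f|^2),$$
so that
\begin{equation}\label{H}
H=-2\la Y,p_\infty\ra.
\end{equation}
The Gram matrix of the frame $F=(\psi,\psi_x,\psi_y,N,Y)$ depends neither on $f$ nor on $z$. Hence a M\"obius transformation can bring the frame at any one point into a fixed position.

The functions $\kappa$ and $c$ are defined on all of $\Omega$ by the first of the equations
\begin{equation}\label{frame}
\begin{aligned}
\psi_{zz}&=-\tfrac12c\,\psi+\kappa Y,&
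N_z&=-2|\kappa|^2\psi_z-c\,\psi_\zb+2\kappa_\zb Y,\\
\psi_{z\zb}&=-|\kappa|^2\psi+\tfrac12N,\qquad&
Y_z&=2\kappa_\zb\psi-2\kappa\psi_\zb ,
\end{aligned}
\end{equation}
and they satisfy
\begin{equation}\label{gauss}
c_\zb=6\kappa\,\partial_z\bar\kappa+2\bar\kappa\,\partial_z\kappa .
\end{equation}
The short computation, from \cite{B-P-P}, is repeated in the Appendix. By construction $c$ and $|\kappa|$ are M\"obius invariant. Replacing $f(z)$ by $f(z_0+rz)$, $r>0$, replaces $M_f(z)$ by $rM_f(z_0+rz)$. Moreover $8|\kappa|^2dxdy=|A^\circ|^2d\mu_g$.

From \eqref{frame} we get $Y_{z\zb}+2|\kappa|^2Y=(2\kappa_{\zb\zb}+\bar c\kappa)\psi$. Pairing this with $p_\infty$ and using \eqref{H}, we see that \eqref{Willmore} is equivalent to each of
\begin{equation}\label{will}
\kappa_{\zb\zb}=-\tfrac12\bar c\,\kappa,\qquad\qquad Y_{z\zb}=-2|\kappa|^2Y.
\end{equation}
Thus $(\kappa,c)$ solves an elliptic system in which the conformal factor does not appear. A routine bootstrap, also in the Appendix, gives the following.

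\begin{lem}\label{convergence}
For conformal Willmore immersions into $S^3$:
\begin{itemize}
\item[\rm 1)] If $M_f\le L$ on $D_{2r}(z_0)$, then $|\nabla^j\kappa|+|\nabla^jc|\le C(j,L,r)$ on $D_r(z_0)$ for every $j$.
\item[\rm 2)] Suppose that on each compact subset of $\Omega$ the maps $f_k$ are defined for large $k$, with $M_{f_k}$ uniformly bounded. If their frames are bounded at one point of $\Omega$, then a subsequence converges in $C^\infty_{loc}(\Omega)$ to a conformal Willmore immersion.
\end{itemize}
\end{lem}

Finally, the Gauss equation in $S^3$ and the conformal invariance of $|A^\circ|^2d\mu_g$ give $\omega_f=\frac12|A^\circ|^2d\mu_g+\hat K\,d\hat\mu$. Since $\hat g=4(1+|f|^2)^{-2}g$, we obtain from \eqref{basic} that
\begin{equation}\label{omega}
\omega_f=\big(\tfrac14H^2+\Delta_g\log(1+|f|^2)\big)\,d\mu_g\qquad\text{where }f\ne\infty.
\end{equation}

\subsection{The proof of Lemma \ref{liouville}}\mbox{}

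\emph{Step 1. After a M\"obius transformation, $H=0$ wherever $f\neq\infty$.}
By \eqref{H}, we need a constant null vector $p_0\ne0$ with $\la Y,p_0\ra\equiv0$. If $\kappa\equiv0$, then $Y$ is constant and we take $p_0=\psi(0)$. So assume $\kappa\not\equiv0$.

By \eqref{frame} we have $\la Y_z,Y_z\ra=0$, hence $Y_{zz}\perp Y,Y_z$. Put
$$q=\la Y_{zz},Y_{zz}\ra=4\big(\kappa\kappa_{z\zb}-\kappa_z\kappa_\zb+|\kappa|^2\kappa^2\big).$$
This function is holomorphic, because $q_\zb=-4\la(|\kappa|^2Y)_z,Y_{zz}\ra=0$ by \eqref{will}. By Lemma \ref{convergence}, every derivative of $\kappa$ is bounded on $\C$. As $\kappa\in L^2(\C)$, it follows that $\kappa$ and its derivatives tend to $0$ at infinity. So $q\equiv0$ by Liouville's theorem.

Take a disk $U$ on which $\kappa\ne0$. There $\la Y_z,Y_\zb\ra=2|\kappa|^2>0$, so the orthogonal complement of $Y,Y_x,Y_y$ is a Lorentzian plane. It is spanned by $\psi$ and a second null vector $p$ with $\la p,\psi\ra=-1$. Since $Y_{zz}\perp Y,Y_z$, the vector $Y_{zz}$ is a combination of $Y_z,\psi,p$, and therefore
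$$0=q=-2\la Y_{zz},\psi\ra\la Y_{zz},p\ra=-2\kappa\la Y_{zz},p\ra.$$
Thus $p\perp Y_{zz}$, and $p\perp Y_{z\zb}$ by \eqref{will}. Differentiating the relations $p\perp Y,Y_z,Y_\zb,p$ now shows that $p_z\perp Y,Y_z,Y_\zb,p$. So $p_z$ is a multiple of $p$, and $p$ spans a fixed line $\R p_0$. The function $w=\la Y,p_0\ra$ vanishes on $U$ and solves $\Delta w+8|\kappa|^2w=0$ on $\C$. A solution of such an equation which vanishes on an open set vanishes identically (unique continuation, \cite{A}). This completes Step 1.

\medskip
From now on $f$ is harmonic outside the closed discrete set $\cS=f^{-1}(\infty)$. Near each $s\in\cS$, the map $f^*=f/|f|^2$ is a smooth immersion with $f^*(s)=0$.

\medskip
\emph{Step 2. The set $\cS$ is finite, and $f$ has polynomial growth at infinity.}
Let $v=\log(1+|f|^2)\geq0$. Near $s\in\cS$ we have $v=-2\log|z-s|+O(1)$, so \eqref{omega} gives
$$\Delta v=\omega_f-4\pi\sum_{s\in\cS}\delta_s$$
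as distributions. By Jensen's formula, the mean value $V(r)$ of $v$ over $\partial D_r$ satisfies
$$0\le V(r)\le V(1)+\frac1{2\pi}\int_1^r\big(E(f)-4\pi\,\#(\cS\cap D_t)\big)\frac{dt}t\qquad(r\geq1).$$
Hence $\#\cS\le E(f)/4\pi$ and $V(r)=O(\log r)$. For large $|z|$, the function $v$ is subharmonic on $D_{|z|/2}(z)$, and so
$$v(z)\le\frac{8}{|z|^2}\int_{|z|/2}^{3|z|/2}V(r)\,r\,dr=O(\log|z|).$$
This completes Step 2.

\medskip
Consequently the holomorphic map $f_z$ has at most a pole at infinity:
$$f_z=\alpha z^{m-1}+O(|z|^{m-2}),\qquad m\in\mathbb Z,\quad\alpha\in\C^3\setminus\{0\}.$$
Conformality gives $\alpha\cdot\alpha=0$, so the real and imaginary parts of $\alpha$ span a plane $P\subset\R^3$.

\medskip
\emph{Step 3. After a rotation, the third component $f^3$ is constant.}
Since there are no crossings, $f^*$ has the same tangent plane at all points of $\cS$. Rotate $\R^3$ to make this plane horizontal. If $\cS$ is empty, make $P$ horizontal instead. Near $s\in\cS$ we have $(f^*)^3=O(|z-s|^2)$, so $f^3=(f^*)^3/|f^*|^2$ is bounded. Thus $f^3$ extends harmonically to $\C$, and it is a polynomial by Step 2.

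Suppose that $f^3$ has degree $l\ge1$, with leading term $\re(bz^l)$. Then $l\le m$, and $l<m$ exactly when $P$ is horizontal. As $r\to\infty$,
\begin{equation}\label{down}
r^{-m}f(rz)\to\tfrac2m\re(\alpha z^m)\qquad\text{in }C^1_{loc}(\C\setminus\{0\}),
\end{equation}
and the limit is an immersion onto $P\setminus\{0\}$. In each of the two cases we find a crossing of $f$, which is a contradiction.

\smallskip
\noindent Case 1: $l=m$. Then $P$ is not horizontal, so there is a point $s\in\cS$. The maps $r^mf^*(s+r^{-m}z)$ converge to the linear map $df^*_s$. After inversion, this says that $r^{-m}f(s+r^{-m}z)$ converges in $C^1_{loc}(\C\setminus\{0\})$ to a diffeomorphism onto $\{\xi_3=0\}\setminus\{0\}$. This punctured plane meets $P\setminus\{0\}$ transversally. By \eqref{down} and stability, $f$ has a crossing, formed by a point near $s$ and a point near infinity.

\smallskip
\noindent Case 2: $l<m$. Identify the horizontal plane $P$ linearly with $\C$ so that the limit in \eqref{down} is $z^m$. Then
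$$\big(r^{-m}f^1,\,r^{-m}f^2,\,r^{-l}f^3\big)(rz)\to G(z)=\big(z^m,\re(bz^l)\big)$$
in $C^1_{loc}(\C\setminus\{0\})$. For $\zeta=e^{2\pi i/m}$ we have $\zeta^l\ne1$ and
$$G(\zeta z)-G(z)=(0,\beta(z)),\qquad\beta(z)=\re\big(b(\zeta^l-1)z^l\big).$$
The function $\beta$ has a zero $z_0\neq0$, and $d\beta(z_0)\ne0$. The sheets of $G$ at $z_0$ and $\zeta z_0$ are graphs over $P$ whose heights differ by $\beta$, so $(z_0,\zeta z_0)$ is a crossing of $G$. By stability, $f$ has a crossing.

\medskip
\emph{Step 4. Conclusion.}
After a Euclidean isometry, $f$ is a meromorphic function with values in $(\C\times\{0\})\cup\{\infty\}$. By Step 2 it is rational, say of degree $\nu$. It has $2\nu-2$ critical points, counted with multiplicity. None of them lies in $\C$, and $z=\infty$ accounts for at most $\nu-1$. Hence $\nu=1$, and $f$ is M\"obius equivalent to $z\mapsto(z,0)$. For this map $\psi=(x,y,0,1,\frac12|z|^2)$ and $\psi_{zz}=0$. Therefore $\kappa=c=0$. \qed

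\subsection{The proof of Lemma \ref{estimate}}
By scaling we may take $R=2$. If the lemma fails, there are $f_k:D_2\to S^3$ which satisfy its hypotheses and have $M_{f_k}(0)\to\infty$. Let $z_k$ maximize $(1-|z|)M_{f_k}(z)$ on $\overline{D_1}$, and put
$$\delta_k=1-|z_k|,\qquad r_k=1/M_{f_k}(z_k),\qquad\tilde f_k(z)=f_k(z_k+r_kz).$$
Then $\delta_k/r_k\ge M_{f_k}(0)\to\infty$. Since $1-|z|\geq\delta_k/2$ on $D_{\delta_k/2}(z_k)$, we have
$$M_{\tilde f_k}(0)=1,\qquad M_{\tilde f_k}\le2\quad\text{on }D_{\delta_k/(2r_k)}.$$
Compose the $\tilde f_k$ with M\"obius transformations so that their frames at $0$ agree. By Lemma \ref{convergence}, a subsequence converges in $C^\infty_{loc}(\C)$ to a conformal Willmore immersion $f:\C\to S^3$ with $M_f\le2$ and $M_f(0)=1$. By stability $f$ has no crossings. Fatou's lemma, applied for each fixed $\sigma$, gives $E(f)\le\Lambda$. This contradicts Lemma \ref{liouville}. \qed

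\subsection{The proof of Lemma \ref{energy}}
We have $8\int|\kappa|^2dxdy\le\int|A|^2d\mu_g$. Every M\"obius transformation is a similarity of $\R^3$ followed by an isometry of $S^3$. Similarities preserve completeness and $\int|A|^2d\mu_g$, and isometries of $S^3$ preserve $\omega_f$. So it suffices to bound $\int\omega_f$ in terms of $\int|A|^2d\mu_g$ alone. Below, $C$ depends only on this number.

Let $B_R$ be the intrinsic ball of radius $R$ about $0$. We recall the classical bound for its area (cf.\ \cite{Ha}). Up to the cut distance $t(\theta)$, geodesic polar coordinates give $g=dt^2+J^2d\theta^2$, where $J_{tt}=-KJ$, $J(0,\theta)=0$ and $J_t(0,\theta)=1$. Hence $J(t,\theta)\le t\big(1+\int_0^{t(\theta)}|K|J\big)$, and integration yields
$$\mu_g(B_R)\le\Big(\pi+\frac12\int|K|\,d\mu_g\Big)R^2\le CR^2.$$

Put $\rho=(1+|f|^2)^{1/2}$. Then $|\nabla\rho|\le1$ and $\rho\Delta_g\rho+|\nabla\rho|^2=2+Hf\cdot n$, so
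$$1/\rho\le\Delta_g\rho+|H|.$$
The function $\eta=(1-\operatorname{dist}_g(0,\cdot)/R)_+$ has compact support, and $|\nabla\eta|\le1/R$. Two integrations by parts with respect to $\mu_g$ give
\begin{align*}
\int\eta^2\Delta_g\log\rho^2&\le\frac4R\int\frac\eta\rho
\le\frac4R\int\eta\,(\Delta_g\rho+|H|)\\
&\le\frac4R\Big(\frac{\mu_g(B_R)}R+\mu_g(B_R)^{1/2}\|H\|_{L^2}\Big)\le C.
\end{align*}
By \eqref{omega}, $\int\eta^2\omega_f\le C$. Since $\omega_f\ge0$ and $\eta$ increases to $1$ as $R\to\infty$, we get $\int\omega_f\le C$. \qed

\subsection{The proof of Theorems \ref{main1} and \ref{main2}}
Let $f$ be as in Theorem \ref{main2}. By stability it has no crossings; this is our only use of the embeddings $\phi_k$. By Lemma \ref{energy}, $E(f)<\infty$. Lemma \ref{estimate}, applied on $D_R(z)$ with $R\to\infty$, gives $M_f(z)=0$ for every $z$. In particular $A^\circ\equiv0$, so $f$ is a local isometry from $(\C,g)$ into a plane or a round sphere. By completeness it is a covering, hence a diffeomorphism. As $\C$ is not compact, $f(\C)$ is a plane.

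Now let $f$ be as in Theorem \ref{main1}. By Huber's theorem \cite{Hu}, a complete oriented surface with $\int|K|\,d\mu_g<\infty$ is conformally a closed Riemann surface with finitely many punctures. Being simply connected and noncompact, our surface is conformally $\C$. We reparametrize $f$ conformally and apply Theorem \ref{main2} with $\phi_k=f|_{D_k}$. \qed

\section{Sequences of closed embedded Willmore surfaces}

Here we deduce Theorem \ref{main3} directly from Lemma \ref{estimate}.

\subsection{The proof of Theorem \ref{main3}}
By the hypothesis on the conformal classes, after passing to a subsequence there are metrics $h_k$ on a fixed surface $\Sigma$, converging smoothly to a metric $h$, and conformal diffeomorphisms $f_k:(\Sigma,h_k)\to\Sigma_k$.

Choose finitely many $h$-conformal charts $\vartheta^i:D_3\to\Sigma$ such that the sets $U_i=\vartheta^i(D_1)$ cover $\Sigma$. For large $k$ there are $h_k$-conformal charts $\vartheta^i_k:D_1\to\Sigma$ converging smoothly to $\vartheta^i$. To see this, work in the chart $\vartheta^i$. Let $x_k$ be the $h_k$-harmonic function on $D_2$ with boundary values $x$, and let $y_k$ be its conjugate with $y_k(0)=0$. The Schauder estimates give $x_k+iy_k\to z$ smoothly on $\overline{D_2}$, and we invert this map over $D_1$.

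By the Gauss--Bonnet theorem, for every M\"obius transformation $\sigma$,
$$\int_\Sigma\omega_{\sigma\circ f_k}=\frac12\int_{\Sigma_k}|A^\circ|^2d\mu+2\pi\chi(\Sigma)=W(\Sigma_k).$$
So $E(f_k\circ\vartheta_k^i)$ is bounded independently of $i$ and $k$, and Lemma \ref{estimate} gives
$$M_{f_k\circ\vartheta^i_k}(z)\le\frac C{1-|z|}\qquad\text{on }D_1.$$

Choose $\sigma_k$ so that the frame of $\sigma_k\circ f_k\circ\vartheta^1_k$ at $0$ does not depend on $k$. By Lemma \ref{convergence}, a subsequence of $\sigma_k\circ f_k$ converges in $C^\infty_{loc}(U_1)$ to an immersion. Suppose that we have such convergence on $U_i$, and that $U_j$ meets $U_i$. Then the frames of $\sigma_k\circ f_k\circ\vartheta^j_k$ are bounded at a point of $D_1$, so a further subsequence converges to an immersion on $U_j$ as well. Since $\Sigma$ is connected, after finitely many steps we obtain smooth convergence to a Willmore immersion $\Sigma\to S^3$. Its image omits a point. Composing all $\sigma_k$ with one rotation which takes this point to $\infty$, we obtain smooth convergence in $\R^3$. \qed

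\section{Appendix}

To keep the note self-contained, we supply the two routine arguments left out of Section \ref{sec.frame}.

\subsection{The proof of \eqref{frame} and \eqref{gauss}}
Differentiating the relations $\la\psi,\psi_z\ra=\la\psi_z,\psi_z\ra=0$ and $\la\psi_z,\psi_\zb\ra=\frac12$ shows that $\psi_{zz}\perp\psi,\psi_z,\psi_\zb$. So $\psi_{zz}=-\frac12c\psi+\kappa Y$ for some functions $c$ and $\kappa$. By the definition of $N$, we have $\psi_{z\zb}=\lambda\psi+\frac12N$ with $\lambda$ real. Put $\tau=\la N_z,Y\ra$. Since the Gram matrix is constant,
$$N_z=2\lambda\psi_z-c\psi_\zb+\tau Y,\qquad Y_z=\tau\psi-2\kappa\psi_\zb.$$
Therefore
\begin{align*}
(\psi_{zz})_\zb&=(\kappa\bar\tau-\tfrac12c_\zb)\psi-2|\kappa|^2\psi_z-\tfrac12c\psi_\zb+\kappa_\zb Y,\\
(\psi_{z\zb})_z&=\lambda_z\psi+2\lambda\psi_z-\tfrac12c\psi_\zb+\tfrac12\tau Y.
\end{align*}
Comparing coefficients gives $\lambda=-|\kappa|^2$, $\tau=2\kappa_\zb$ and \eqref{gauss}. \qed

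\subsection{The proof of Lemma \ref{convergence}}
1) The operators $\partial_\zb$ and $\partial_\zb^2$ are elliptic with constant coefficients. So for $a=1,2$, $j\geq0$ and disks $D'\Subset D''$,
$$\|w\|_{W^{j+a,2}(D')}\le C\big(\|\partial_\zb^aw\|_{W^{j,2}(D'')}+\|w\|_{L^2(D'')}\big).$$
We apply this repeatedly, shrinking the disk slightly each time. As $\kappa$ and $c$ are bounded, \eqref{will} bounds $\kappa$ in $W^{2,2}$. Suppose that $\kappa$ is bounded in $W^{j,2}$, $j\ge2$. In two dimensions, multiplication by such a function is bounded on $W^{j-1,2}$ and on $W^{j,2}$. Hence \eqref{gauss} bounds $c$ in $W^{j,2}$, and then \eqref{will} bounds $\kappa$ in $W^{j+2,2}$. Induction and the Sobolev embedding theorem give the claim.

2) Equations \eqref{frame} form a linear system $dF_k=F_k\Theta_k$ for the frames. By 1), the coefficients $\Theta_k$ and all their derivatives are locally uniformly bounded. Gronwall's inequality along segments from the given point bounds $F_k$ locally, and the system then bounds all its derivatives. So a subsequence converges in $C^\infty_{loc}(\Omega)$ to a frame with the same Gram matrix. Its first vector $\psi$ lies in the future light cone and satisfies $\la d\psi,d\psi\ra=|dz|^2$. It is therefore the lift of a conformal immersion, which is the smooth limit of the $f_k$ and hence is Willmore. \qed

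\end{document}
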